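\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\whH}{\widehat H}
\newcommand{\eps}{\varepsilon}

\title{Perfect Matchings with Prescribed Differences:\\
A Short Proof of the Two-Hole Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The two-hole theorem of Zabokritskiy concerns lists of $2^{s-1}$ nonzero
vectors of $\F_2^s$ with sum zero and with exactly two entries in a given
hyperplane. It states that every such list is the list of differences of a
perfect matching of $\F_2^s$. We give a short, self-contained proof. One of
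the two exceptional pairs is placed in advance, and the zero-sum condition
takes care of the other. What remains is a problem on distinct sums, which a
known identity reduces to the nonvanishing of one determinant and one
permanent. The determinant is handled by evaluating a function at two points,
and the permanent by a parity check.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $s\geq2$, $V=\F_2^s$ and $n=2^{s-1}$. Suppose we are given $n$ nonzero
vectors $v_1,\ldots,v_n\in V$, called \emph{requests}, with repetitions
allowed. A \emph{solution} is a partition of $V$ into pairs $\{x_i,y_i\}$ with
$x_i+y_i=v_i$ for all $i$. A solution can exist only if the requests sum to
zero. The conjecture of Balister, Gy\H{o}ri and Schelp~\cite{BGS}, or
\emph{BGS conjecture}, says that there is no other obstruction. The question is
closely tied to functional batch codes~\cite{ZEY}.

When all requests avoid a hyperplane, a solution is provided by Hall's theorem
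on abelian groups~\cite{Hall,HKRS}, and also by an algorithm of Yohananov and
Yaakobi~\cite{YY}. Kov\'acs~\cite{Kovacs} treated lists with few distinct
values and lists with one dominant value. Zabokritskiy~\cite{TwoHole}
introduced and solved the case that comes next after Hall's.

\begin{definition}[Two-hole instance]
A list of $n$ requests is a \emph{two-hole instance} for a hyperplane $H\leq V$
if exactly two of its entries, counted with multiplicity, belong to $H$. These
entries are the \emph{holes}.
\end{definition}

The main theorem of~\cite{TwoHole} says that every zero-sum two-hole instance
has a solution. Its proof has two parts. The first searches for suitable
positions of the two pairs that realize the holes. Each choice of positions is
encoded by a minor of a group circulant. The minor is expanded by the
Cauchy--Binet and Jacobi identities, and the result is rewritten as a Walsh
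transform in the positions. The second part shows that the relevant
coefficients, which are essentially character permanents of order $n-2$, are
nonzero. Each is regrouped according to the pairings of its columns into an
odd number of permanents of order $n/2-1$, and these are evaluated
$2$-adically.

Kreindel and Zabokritskiy~\cite{FourEight} extended that method to four and
eight holes. Zabokritskiy~\cite{Full} has since proved the whole BGS
conjecture; see also~\cite{Batch}. This gives a second proof of the two-hole
theorem. It expands the logarithm of a Pfaffian into traces, groups the traces
by binary trees, and counts the trees modulo two using a suitable flag of
subspaces.

Our proof rests on two observations. First, no search for positions is needed.
If the holes are $p$ and $q$, we realize $p$ by the pair $\{0,p\}$ and reserve
nothing for $q$, since the last two free vectors will differ by $q$
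automatically. The theorem thereby becomes a statement about distinct sums, and
a two-line identity replaces the entire first part of the original proof.
Second, the permanent need not be reduced to smaller ones. When it is expanded
about the all-one matrix and divided by $(n-2)!$, the first term is $1$ and
every other term has positive $2$-adic valuation.

The tools we use are known. The identity is the determinant--permanent
criterion of Feng, Sun and Xiang~\cite{FSX}, which develops an idea of
Dasgupta, K\'arolyi, Serra and Szegedy~\cite{DKSS} from work on Snevily's
conjecture. The $2$-adic nonvanishing of sign permanents goes back to Kr\"auter
and Seifter~\cite{KS}, and the expansion about the all-one matrix is used
in~\cite{TwoHole} for the orders $2^t-1$. The permanent of order $n-2$, its
valuation, and the idea of pairing its rows are also due to~\cite{TwoHole}. Our
contribution is the reduction to the criterion and the direct parity proof of
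that valuation. All the lemmas we need are proved below.

Section~\ref{sec:prelim} reduces the problem to distinct sums.
Section~\ref{sec:hall} presents the two tools and illustrates them on Hall's
case. Section~\ref{sec:two-hole} proves the two-hole theorem.

\section{Preliminaries and the Distinct-Sums Viewpoint}
\label{sec:prelim}

Fix a hyperplane $H\leq V$ and a vector $\alpha\notin H$, so that $|H|=n$. Let
$\whH$ be the space of linear functionals $H\to\F_2$, and put
$\eps_\rho(x)=(-1)^{\rho(x)}$ for $\rho\in\whH$. These $n$ characters satisfy
$\eps_\rho(x+y)=\eps_\rho(x)\eps_\rho(y)$ and form an orthogonal basis of
$\R^H$.

We write $\nu_2$ for the $2$-adic valuation on the rationals, with
$\nu_2(0)=\infty$. We shall use the two facts
\begin{equation}
\label{eq:valuations}
  \nu_2(n-i)=\nu_2(i)\quad(0<i<n),
  \qquad\qquad
  \nu_2(j!)<j\quad(j\geq1).
\end{equation}
The first holds because $n$ is a power of two, and the second because
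$\nu_2(j!)=\sum_{t\geq1}\lfloor j/2^t\rfloor$.

Consider a zero-sum two-hole instance with holes $p,q\in H\setminus\{0\}$.
Write its other requests as $\alpha+d_1,\ldots,\alpha+d_{n-2}$ with $d_j\in H$.
As $n-2$ is even, the zero-sum condition reads
\begin{equation}
\label{eq:sum}
  d_1+\cdots+d_{n-2}=p+q.
\end{equation}

\begin{lemma}[The second hole is forced]
\label{lem:forced}
Let $a_1,\ldots,a_{n-2}$ list the elements of $H\setminus\{0,p\}$. If the sums
$b_j=a_j+d_{\pi(j)}$ are distinct for some permutation $\pi$, then the instance
has a solution.
\end{lemma}

\begin{proof}
Let $b,b'$ be the two elements of $H$ that are not among the $b_j$. Summing
the elements of $H$ in two ways gives $p+\sum_j a_j=b+b'+\sum_j b_j$, so
$b+b'=q$ by~\eqref{eq:sum}. The pairs
\[
  \{0,p\},\qquad \{\alpha+b,\alpha+b'\},\qquad
  \{a_j,\alpha+b_j\}\quad(1\leq j\leq n-2)
\]
partition $V$ and have differences $p$, $q$ and $\alpha+d_{\pi(j)}$.
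\end{proof}

\section{Character Permanents and the Hall Case}
\label{sec:hall}

\subsection{A criterion for distinct sums}

For a set $R=\{\rho_1,\ldots,\rho_m\}\subseteq\whH$ and a list
$x=(x_1,\ldots,x_m)\in H^m$, define the sign matrix
\[
  W_R(x)=\bigl(\eps_{\rho_i}(x_j)\bigr)_{1\leq i,j\leq m}.
\]

\begin{lemma}[Determinant--permanent criterion \cite{FSX}]
\label{lem:criterion}
Let $a,d\in H^m$. If $\det W_R(a)\neq0$ and $\per W_R(d)\neq0$, then the sums
$a_j+d_{\pi(j)}$ are distinct for some $\pi\in S_m$.
\end{lemma}

\begin{proof}
Expanding the determinants and exchanging the two summations gives
\begin{align*}
  \sum_{\pi\in S_m}\det W_R(a_1+d_{\pi(1)},\ldots,a_m+d_{\pi(m)})
  &=\sum_{\sigma\in S_m}\sgn(\sigma)\prod_{j}\eps_{\rho_{\sigma(j)}}(a_j)
    \sum_{\pi\in S_m}\prod_{j}\eps_{\rho_{\sigma(j)}}(d_{\pi(j)})\\
  &=\det W_R(a)\cdot\per W_R(d),
\end{align*}
because the inner sum equals $\per W_R(d)$ for every $\sigma$. Hence some
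determinant on the left is nonzero, and its columns are distinct.
\end{proof}

\subsection{Expansion about the all-one matrix}

Every sign matrix has the form $J-2E$, where $J$ is the all-one matrix and $E$
has entries $0$ and $1$.

\begin{lemma}[Permanent expansion]
\label{lem:expansion}
Let $E$ have order $m$, and let $c_k$ be the sum of the permanents of all its
$k\times k$ submatrices. Then
\[
  \frac{\per(J-2E)}{m!}=1+\sum_{k=1}^{m}w_kc_k,
  \qquad\text{where}\quad
  w_k=\frac{(-2)^k}{m(m-1)\cdots(m-k+1)}.
\]
\end{lemma}

\begin{proof}
Multiply out $\sum_{\sigma\in S_m}\prod_i(1-2E_{i,\sigma(i)})$. A product of
$k$ entries of $E$ in distinct rows and columns carries the factor $(-2)^k$ and
occurs for exactly $(m-k)!$ permutations $\sigma$.
\end{proof}

\subsection{The Hall case}

The following application is not needed later, but it shows the method in its
simplest form.

\begin{theorem}[Binary Hall theorem \cite{Hall}]
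\label{thm:hall}
Every zero-sum list of $n$ requests outside $H$ has a solution.
\end{theorem}

\begin{proof}
Write the requests as $\alpha+d_1,\ldots,\alpha+d_n$, so that $\sum_j d_j=0$.
Take $m=n-1$, $R=\whH\setminus\{0\}$ and $d=(d_1,\ldots,d_m)$, and let $a$ list
$H\setminus\{0\}$. A function on $H$ orthogonal to all $\eps_\rho$ with
$\rho\in R$ is constant, so it is zero if it vanishes at $0$. Thus
$\det W_R(a)\neq0$. By~\eqref{eq:valuations} we have
$\nu_2(w_k)=k-\nu_2(k!)>0$ for $1\leq k\leq m$, so $\per W_R(d)\neq0$ by
Lemma~\ref{lem:expansion}. Lemma~\ref{lem:criterion} now gives $n-1$ disjoint
pairs $\{a_j,\alpha+a_j+d_{\pi(j)}\}$. The two remaining vectors of $V$ differ
by $\alpha+d_n$, because both the requests and the elements of $V$ sum to zero.
\end{proof}

\section{The Two-Hole Theorem}
\label{sec:two-hole}

\begin{theorem}[Two-hole theorem \cite{TwoHole}]
\label{thm:two-hole}
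For every $s\geq2$ and every hyperplane $H\leq\F_2^s$, each zero-sum two-hole
instance for $H$ has a solution.
\end{theorem}

We apply Lemma~\ref{lem:criterion} with two characters left out instead of
one. In the next two lemmas, $n\geq4$, the functional $\eta\in\whH$ is nonzero,
and
\[
  m=n-2,\qquad R=\whH\setminus\{0,\eta\}.
\]
The determinant and the permanent will each impose one linear condition
on~$\eta$.

\subsection{The determinant}

\begin{lemma}[Nonvanishing of the determinant]
\label{lem:det}
If $\eta(p)=1$ and $a=(a_1,\ldots,a_m)$ lists $H\setminus\{0,p\}$, then
$\det W_R(a)\neq0$.
\end{lemma}

\begin{proof}
Regard a vector in the kernel of $W_R(a)$ as a function $f\colon H\to\R$ with
$f(0)=f(p)=0$. It is orthogonal to $\eps_\rho$ for every $\rho\in R$, so
$f=\lambda+\mu\eps_\eta$ for some $\lambda,\mu\in\R$. Evaluating at $0$ and at
$p$ gives $\lambda+\mu=\lambda-\mu=0$. Hence $f=0$.
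\end{proof}

\subsection{The permanent}

\begin{lemma}[Nonvanishing of the permanent]
\label{lem:per}
If $d\in H^m$ and $\eta(d_1+\cdots+d_m)=0$, then
$\nu_2(\per W_R(d))=\nu_2(m!)$. In particular, $\per W_R(d)\neq0$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:expansion} to $W_R(d)=J-2E$, where $E$ has the entries
$\rho(d_j)\in\{0,1\}$. It is enough to show that $\nu_2(w_kc_k)>0$ for
$1\leq k\leq m$. The denominator of $w_k$ is $(n-2)(n-3)\cdots(n-k-1)$,
so~\eqref{eq:valuations} gives
\[
  \nu_2(w_k)=k-\nu_2\bigl((k+1)!\bigr)\geq0,
  \qquad\text{and in particular}\quad \nu_2(w_2)=1.
\]
It remains to show that $c_k$ is even for $k=1$ and for $k\geq3$. We work over
$\F_2$, where permanents are determinants. Split $R$ into the $m/2$
\emph{couples} $\{\rho,\rho+\eta\}$. The two rows of $E$ in any couple add up
to the same vector
\[
  u=\bigl(\eta(d_1),\ldots,\eta(d_m)\bigr).
\]
The entries of $u$ sum to zero by hypothesis. Hence $c_1$, the sum of all
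entries of $E$, is even.

Now let $k\geq3$. Fix $k$ columns, and restrict $u$ and the rows of $E$ to
them. Sort the $k\times k$ minors on these columns into classes according to
how many rows they take from each couple. Within a class, the only freedom is
an independent choice of one row from each couple that is used once. By
multilinearity, the sum over the class is therefore a single determinant, in
which each such couple supplies the row $u$. A couple that is used twice also
supplies the row $u$, once we add one of its rows to the other. Since $k\geq3$,
at least two couples are used, so this determinant has two equal rows and
vanishes. Summing over all classes and all choices of columns shows that $c_k$
is even.
\end{proof}

\subsection{From distinct sums to the two-hole matching}

\begin{proof}[Proof of Theorem~\ref{thm:two-hole}]
Let $p$, $q$ and $d=(d_1,\ldots,d_{n-2})$ be as in Section~\ref{sec:prelim}. If
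$n=2$, then $H=\{0,p\}$ and $q=p$, and the pairs $H$ and $H+\alpha$ form a
solution.

Suppose that $n\geq4$, and let $a$ list $H\setminus\{0,p\}$. The nonzero
vectors $p$ and $q$ are either equal or linearly independent, so some
$\eta\in\whH$ satisfies $\eta(p)=\eta(q)=1$. Then $\eta(\sum_j d_j)=0$
by~\eqref{eq:sum}. For $R=\whH\setminus\{0,\eta\}$, Lemmas~\ref{lem:det}
and~\ref{lem:per} give $\det W_R(a)\neq0$ and $\per W_R(d)\neq0$. By
Lemma~\ref{lem:criterion} the sums $a_j+d_{\pi(j)}$ are distinct for some
$\pi$, and Lemma~\ref{lem:forced} yields a solution.
\end{proof}

\begin{example}[An instance in dimension three]
Take the requests $001,011,100,110$, with $H=\{0\}\times\F_2^2$ and
$\alpha=100$. Write the elements of $H$ by their last two coordinates $x_1x_2$.
Then $p=01$, $q=11$, $a=(10,11)$ and $d=(00,10)$. For $\eta=x_2$ we have
$R=\{x_1,\,x_1+x_2\}$ and
\[
  \det W_R(a)=\det\begin{pmatrix}-1&-1\\-1&1\end{pmatrix}=-2,
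  \qquad
  \per W_R(d)=\per\begin{pmatrix}1&-1\\1&-1\end{pmatrix}=-2.
\]
The identity permutation gives the distinct sums $10$ and $01$. The unused
elements $00$ and $11$ differ by $q$, and the resulting solution is
$\{000,001\}$, $\{100,111\}$, $\{010,110\}$, $\{011,101\}$.
\end{example}

\section{Conclusion}

The binary Hall theorem and the two-hole theorem follow from the same
criterion, applied with one and with two characters left out. In the second
case the determinant asks for $\eta(p)=1$ and the permanent asks for
$\eta(p+q)=0$. These conditions can be met together exactly when $p$ and $q$
are nonzero, which is the hypothesis on the holes.

Like the proofs in~\cite{TwoHole,Full}, the argument establishes existence and
gives no efficient algorithm. It does not reprove the full BGS conjecture. With
four or more holes, at least four vectors are left free in $H+\alpha$, and
their sum no longer determines the differences between them.

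\end{document}
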